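\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cut}{\mathsf{c}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pt}[1]{\par\bigskip\noindent\textbf{#1}}
\newcommand{\pf}{\par\smallskip\noindent\emph{Proof. }}

\begin{document}

\title{\textbf{On log canonical centres and the monodromy conjecture}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a complex polynomial in any number of variables. To every log canonical centre above the origin on the log canonical model of $f$ we attach a rational function, and we prove that its denominator divides the Bernstein--Sato polynomial. This gives the strong monodromy conjecture, with multiplicities, for the leading term of the birational zeta function of every $f$. It gives the same for the topological zeta function itself when some embedded resolution has nef logarithmic cotangent bundle and its central fibre is a union of strata. When only the log canonical class is nef, we show that every exceptional divisor above the origin with nonzero Euler characteristic yields a root.
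\end{abstract}

\section{Introduction}

\noindent\textbf{(1.1)} Let $f\in\C[x_1,\ldots,x_n]$ be nonconstant with $f(0)=0$, and let $U\subset\C^n$ be an affine Zariski neighbourhood of $0$. By an embedded resolution we mean a projective morphism $g:V\to U$, with $V$ nonsingular, which is an isomorphism outside $f^{-1}\{0\}$ and for which the reduced inverse image $\Delta=\sum_{i\in T}E_i$ of $f^{-1}\{0\}$ has simple normal crossings. Put $\omega=g^*(dx_1\wedge\cdots\wedge dx_n)$ and write
\[ \dv(f\circ g)=\sum N_iE_i,\qquad \dv\omega=\sum(\nu_i-1)E_i,\qquad \alpha_i=\nu_i+sN_i. \]
A \emph{stratum} is an irreducible component $C$ of $E_I=\cap_{i\in I}E_i$ for some nonempty $I\subset T$. We then set $\alpha_C=\alpha_I=\prod_{i\in I}\alpha_i$. The other components of $\Delta$ cut out a divisor $\Delta_C$ on $C$, with complement $C^\circ$.

\pt{(1.2)} The local topological zeta function of Denef and Loeser \cite{DL} is
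\[ Z_f(s)=\sum_{C}\frac{\chi(C^\circ\cap g^{-1}\{0\})}{\alpha_C}. \]
The local Bernstein--Sato polynomial $b_f(s)$ is the monic polynomial of least degree such that $b_f(s)f^s=Pf^{s+1}$ near $0$ for some holomorphic differential operator $P$ that is polynomial in $s$. The strong monodromy conjecture predicts that the poles of $Z_f(s)$ are roots of $b_f(s)$. Its version with multiplicities predicts that $b_f(s)Z_f(s)$ is a polynomial.

\pt{(1.3)} For $n=2$ the conjecture is a theorem of Loeser \cite{Lo}, and Veys showed that the poles come precisely from the divisors on the log canonical model \cite{Ve1,Ve2}. Already for $n=3$ it is hard to tell which quotients $-\nu_i/N_i$ matter, as one sees from the determination of the smallest poles by Segers and Veys \cite{SV}.

In arbitrary dimension, the poles are known to be roots for hyperplane arrangements (Davis--Yang \cite{DY}, Wu \cite{Wu}) and for log very-generic polynomials (Budur--van der Veer \cite{BV}). For arbitrary $f$ this is known for poles of order $n$ (Nicaise--Xu \cite{NX}, see \cite{MTV} for multiplicities) and of order $n-1$ (Esterov \cite{Es}). Closest to the present article is the work of Budur, Shi and Zuo \cite{BSZ} on the `remarkable' poles of the motivic zeta function.

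\pt{(1.4)} Let $\mu:Y\to U$ be a dlt modification. This means that $\mu$ is projective and an isomorphism outside $f^{-1}\{0\}$, that $Y$ together with the reduced inverse image $\Delta_Y$ of $f^{-1}\{0\}$ is a dlt pair, and that $K_Y+\Delta_Y$ is $\mu$-nef. It exists by \cite{OX}, and it maps to the log canonical model by a morphism $\rho:Y\to Y_c$. We have $K_Y+\Delta_Y=\rho^*(K_{Y_c}+\Delta_c)$ with $K_{Y_c}+\Delta_c$ ample over $U$.

Strata of $Y$ and their polynomials $\alpha_C$ are defined as in (1.1). Their images in $Y_c$ are the log canonical centres. For such a centre $S$ we put
\[ J_S(s)=\sum_{C}\frac{1}{\alpha_C}, \]
where $C$ runs over the strata that are minimal among those with $\rho(C)=S$. Our main result needs no hypothesis on $f$ or $n$.

\pt{(1.5) Theorem.} \textsl{For every log canonical centre $S$ lying above the origin, $b_f(s)J_S(s)$ is a polynomial.}

\medskip\noindent
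The poles of $J_S$ need not come from divisors on $Y_c$, see (3.3.4). The theorem implies the leading order case of the birational monodromy conjecture of Biesbrouck, Budur, Nicaise and Veys \cite{BBNV} at a point, in the strong form and with multiplicities, see (5.2). It also settles the conjecture of (1.2) for a class of polynomials in every dimension.

\pt{(1.6) Theorem.} \textsl{Suppose that $f$ has an embedded resolution for which $\Omega^1_V(\log\Delta)$ is nef on the fibres of $g$ and $g^{-1}\{0\}$ is a union of strata. Then $b_f(s)Z_f(s)$ is a polynomial.}

\medskip\noindent
If only the determinant of this bundle is nef, we can still say which strata give roots.

\pt{(1.7) Theorem.} \textsl{Suppose that $K_V+\Delta$ is $g$-nef. Let $C\subset g^{-1}\{0\}$ be a stratum such that $-\nu_i/N_i=s_0$ for all $E_i\supset C$. If $\chi(C^\circ)\neq0$, then $b_f(s_0)=0$.}

\pt{(1.8)} The idea is to realize $J_S(s)$ as an intersection number of $f^s\omega$ with a dual form, and to apply the functional equation to the first factor. The formula for this number extends Matsumoto's formula for logarithmic forms \cite{Ma}, and we localize it in the manner of K.~Saito's higher residue pairing \cite{KS}. The dual form is built with the logarithmic Akizuki--Nakano theorem, which was used to find roots of $b_f$ in \cite{Wu} and \cite{BSZ}. Lemma 4.2 is in the spirit of the linearity theorem of Green and Lazarsfeld \cite{GL}.

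\medskip\noindent\textsl{Remark.} We do not prove the conjecture of (1.2) in general. The limits of the method are described in (5.3).

\section{Logarithmic forms}

\noindent\textbf{(2.1)} Fix an embedded resolution and put $K=K_V+\Delta=\sum\nu_iE_i$. Fix an even $m\geq2$ and a global section $\Gamma$ of $\cO_V(m(K_V+\Delta))$. We write $\Gamma=u\,\omega^{\otimes m}$ with $u\in\cO(U)[1/f]$.

A stratum $C$ is a \emph{$\Gamma$-stratum} if the section $\Gamma$ does not vanish identically on it. The restriction of $\Gamma$ is then a nonzero section $\Res_C\Gamma$ of $\cO_C(m(K_C+\Delta_C))$. We assume that $\Gamma$-strata exist.

\pt{(2.2)} We first improve $V$ and $\Gamma$. At a point of $\Delta$ where $\Gamma\neq0$, the function $1/u$ is regular. So by blowing up above $\Delta\cap\{\Gamma=0\}$ we can make $u$ a morphism to $\mathbb{P}^1$. On the new resolution $\Gamma$ is still logarithmic, and it vanishes everywhere above $\Delta\cap\{\Gamma=0\}$. The $\Gamma$-strata are therefore only replaced by their strict transforms.

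Embed $U$ as a closed subvariety of some $\C^N$. Choose a nonsingular projective $\overline V\supset V$ on which $g$ and $u$ extend to morphisms to $\mathbb{P}^N$ and $\mathbb{P}^1$. Let $H_0$ be the pull-back of the hyperplane at infinity. Its support is $H=\overline V\setminus V$, and we may assume that $\Delta+H$ has simple normal crossings.

Adding a constant to $u$ does not change the restriction of $\Gamma$ to $\Delta$. By Bertini's theorem we may thus assume that $G=u^*(0)$ is nonsingular and that $\Delta+H+G$ has simple normal crossings. On $V$ we put
\[ A=\tfrac1m u^*(\infty)=\sum a_iE_i,\qquad 0\leq a_i\leq\nu_i,\qquad T_1=\{i\mid a_i=\nu_i\}. \]
The zero divisor of $\Gamma$ is $m(K-A)+G$. Hence the $\Gamma$-strata are the components of the $E_I$ with $I\subset T_1$.

\pt{(2.3) Lemma.} \textsl{Let $L=\lfloor A\rfloor$ or $L=\lceil A\rceil-\Delta$. Then $R^qg_*(\Omega_V^p(\log\Delta)(L))=0$ for $p+q>n$.}

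\pf We use the following theorem of \cite{AMPW}, in its Serre dual form. Let $\Sigma$ be a simple normal crossings divisor on a nonsingular projective $n$-fold, and let $A'$ be an ample $\mathbb{Q}$-divisor whose fractional part is supported on $\Sigma$. Then $H^q(\Omega^p(\log\Sigma)(\lceil A'\rceil-\Sigma))=0$ for $p+q>n$.

The complement of $\Delta+H$ in $\overline V$ is open in $\C^n$. So there is an ample divisor $R$ supported on $\Delta+H$. By adding a multiple of $\dv(f\circ g)$, we make its coefficients along $\Delta$ all positive in the first case and all negative in the second.

Apply the theorem to $\Sigma=\Delta+H$ and $A'=\frac1mu^*(\infty)+\varepsilon R+kH_0$, with $\varepsilon>0$ small and $k\geq0$. The divisor $\lceil A'\rceil-\Sigma$ restricts to $L$ on $V$. The direct limit over $k$ gives $H^q(V,\Omega^p_V(\log\Delta)(L))=0$, which suffices because $U$ is affine. $\qquad\Box$

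\pt{(2.4)} Let $\ell$ be a general linear form on $\C^n$, and view $\theta=g^*d\ell$ as a section of $\Omega^1_V(\log\Delta)$. Its zeros are the critical points of $\ell\circ g$ on the various $C^\circ$. Partition each $C^\circ$ into finitely many nonsingular pieces that map submersively to nonsingular subvarieties of $\C^n$. On each of these subvarieties $\ell$ has finitely many critical points. So if $B$ is a small ball around $0$ and $W=g^{-1}B$, then $\theta$ has no zeros on $W\setminus g^{-1}\{0\}$. We will shrink $B$ when needed.

For a divisor $L=\sum l_iE_i$, let $\cA^{p,q}(L)$ be the space of $C^\infty$ forms of type $(0,q)$ on $W$ with values in $\Omega_V^p(\log\Delta)(L)$. We call $p$ the holomorphic degree. Let $\cA(L)$ be the sum of these spaces, and $\cA_c(L)$ its part with compact support. On $\cA(L)[s,t]$ we have the differentials
\[ D=d+s\,\frac{df}{f}+t\theta,\qquad D^\vee=d-s\,\frac{df}{f}-t\theta. \]
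If $y$ is a local coordinate defining $E_i$, then $y\partial_y$ restricts to a canonical section of $T_V(-\log\Delta)|_{E_i}$. Let $\iota_i$ be the contraction with this section. On forms with values in $\cO_V(-L)$, restricted to $E_i$, Cartan's formula gives
\begin{equation}\label{cartan}
D\iota_i+\iota_iD=l_i+sN_i.
\end{equation}

\pt{(2.5) Lemma.} \textsl{Let $L\leq K$. There exist $\varphi\in\cO(B)[s,t]$, a nonzero $e\in\C[s]$ and $\beta\in\cA(-L)[s,t]$ such that}
\[ e(s)\,\bigl(b_f(s)\,\omega-\varphi f\omega\bigr)=D\beta. \]

\pf Multiply $b_f(s)f^s=Pf^{s+1}$ by $\exp(t\ell)\,dx_1\wedge\cdots\wedge dx_n$ and integrate by parts. This gives $b_f(s)\omega-\varphi f\omega=D\beta_0$. Here $\varphi=\exp(-t\ell)P^*\exp(t\ell)$, and $\beta_0$ is meromorphic with poles along $\Delta$ and polynomial in $s,t$.

For any $L'$ supported on $\Delta$, consider the inclusion of complexes of sheaves
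\[ \Omega_V^\bullet(\log\Delta)(-L'-E_i)\otimes\C(s)[t]\ \subset\ \Omega_V^\bullet(\log\Delta)(-L')\otimes\C(s)[t]. \]
Its quotient is contractible by (\ref{cartan}), because $N_i\neq0$. So it is a quasi-isomorphism, and so is the inclusion of the Dolbeault resolutions. Take sections of the latter over the inverse image of a smaller closed ball. In finitely many steps we replace $\beta_0$ by a primitive in $\cA(-L)\otimes\C(s)[t]$, and we clear its denominator. $\qquad\Box$

\pt{(2.6) Lemma.} \textsl{There is a $\C[s,t]$-linear map $\cut:\cA(L)[s,t]\to\cA_c(L)[s]((t^{-1}))$, given by the same formula for all $L$, such that}

\textsl{(a) $D\cut=\cut D$;}

\textsl{(b) $\cut\eta=\eta$ near $g^{-1}\{0\}$ for all $\eta$;}

\textsl{(c) the coefficient of $t^j$ in $\cut\omega$ has only components of holomorphic degree at least $n+j$.}

\pf Choose a $C^\infty$ section $\xi$ of $T_V(-\log\Delta)$ on $W\setminus g^{-1}\{0\}$ with $\theta(\xi)=1$. Then $D\iota_\xi+\iota_\xi D=t+Q$, where $Q$ does not involve $t$ and lowers the holomorphic degree by at most one. Since $t+Q$ commutes with $D$, the operator
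\[ \mathsf h=\iota_\xi(t+Q)^{-1}=\sum_{k\geq0}(-1)^kt^{-k-1}\iota_\xi Q^k \]
satisfies $D\mathsf h+\mathsf hD=1$. Let $\tau$ be the pull-back of a $C^\infty$ function with compact support in $B$ that equals $1$ near $0$. Then $\cut\eta=\tau\eta+d\tau\wedge\mathsf h\eta$ has the three properties. $\qquad\Box$

\section{Log canonical centres}

Theorems 1.5 and 1.6 will follow from a statement that does not mention minimal models. Let $r$ be the largest codimension of a $\Gamma$-stratum. If $C$ is a $\Gamma$-stratum of codimension $r$, then the pluricanonical form $\Res_C\Gamma$ has poles of order less than $m$ along $\Delta_C$. Therefore
\[ v_C=\int_C|\Res_C\Gamma|^{2/m} \]
is finite and positive when $C$ is compact.

\pt{(3.0) Theorem.} \textsl{Suppose that all $\Gamma$-strata $C$ of codimension $r$ lie in $g^{-1}\{0\}$. Then, summing over these strata,}
\[ b_f(s)\sum_C\frac{v_C}{\alpha_C}\ \in\ \C[s]. \]

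\noindent The modifications of (2.2) do not affect this statement, so we assume that they have been made.

\subsection{A dual form}

For an ordered set $I=\{i_1,\ldots,i_k\}$ we write $\iota_I=\iota_{i_1}\cdots\iota_{i_k}$. Up to sign, this is the residue along $E_I$.

\pt{(3.1.1) Lemma.} \textsl{There is a $\bar\partial$-closed $\gamma^r\in\cA^{r,n-r}(\lfloor A\rfloor)$ such that}
\[ \int_C\iota_I\omega\wedge\iota_I\gamma^r=v_C \]
\textsl{for every $I\subset T_1$ with $|I|=r$ and every component $C$ of $E_I$.}

\pf Let $h$ be a general polynomial of large degree on $\C^N$, with zero divisor $G_h$ on $\overline V$. Then $h(0)\neq0$, and $\Sigma=\Delta+H+G+G_h$ has simple normal crossings. Put $w=u/h$. The form $\omega_0=w^{1/m}\omega$ takes values in a rank one local system $\mathbb V$ with finite monodromy on $\overline V\setminus\Sigma$.

The order of $\omega_0$ as a logarithmic form is $\nu_i-a_i$ along $E_i$, $1+1/m$ along $G$, and $1-1/m$ along $G_h$. Along $H$ it is positive, because $\deg h$ is large. So $\omega_0$ is a logarithmic form with values in Deligne's extension of $\mathbb V$, and it has residues only along $\Gamma$-strata. In particular it lies in the step $W_r$ of the weight filtration of the logarithmic de Rham complex.

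We use mixed Hodge theory with unitary coefficients \cite{De,Ti}. Let $j$ be the inclusion of $\overline V\setminus\Sigma$. The complex $W_r$ represents $\tau_{\leq r}Rj_*\mathbb V$. The residues along the strata of codimension $r$ define a map
\[ \mathbb H^n(\overline V,\tau_{\leq r}Rj_*\mathbb V)\longrightarrow H^{n-r}(\overline V,R^rj_*\mathbb V). \]
It is strict for the Hodge filtrations $F$, and its target is equal to its own step $F^r$. Complex conjugation exchanges this map with the one for $\overline{\mathbb V}=\mathbb V^{-1}$.

Apply strictness to the conjugate of the class of $\omega_0$. We obtain a closed $C^\infty$ logarithmic $n$-form $w^{-1/m}\gamma'$ in $F^r\cap W_r$, with values in Deligne's extension of $\mathbb V^{-1}$, that has the same residue classes. Let $\gamma^r$ be the component of $\gamma'$ of type $(r,n-r)$. It is $\bar\partial$-closed. The residue of $\omega_0$ on $C$ has top holomorphic degree, so
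\[ \int_C\iota_I\omega\wedge\iota_I\gamma^r=\int_C\iota_I\omega\wedge\iota_I\gamma'=\pm\int_C\iota_I\omega_0\wedge\overline{\iota_I\omega_0}, \]
with a sign that depends only on $r$. As $h=h(0)$ on $C$, this is $v_C$ times a nonzero constant independent of $C$. We divide by that constant.

Finally, $\gamma^r$ takes values in $\Omega^r_{\overline V}(\log\Sigma)(-\lceil\frac1m\dv w\rceil)$. Above a ball on which $h\neq0$, this sheaf is
\[ \Omega^r_V(\log(\Delta+G))(\lfloor A\rfloor-G)\ \subset\ \Omega_V^r(\log\Delta)(\lfloor A\rfloor).\qquad\Box \]

\pt{(3.1.2) Lemma.} \textsl{There are $\gamma^p\in\cA^{p,n-p}(\lfloor A\rfloor)[s,t]$ for $r<p\leq n$, of degree at most $p-r$ in $t$, such that $\gamma=\gamma^r+\cdots+\gamma^n$ satisfies $D^\vee\gamma=0$.}

\pf Write $D^\vee=\bar\partial+\partial'$. We have to solve $\bar\partial\gamma^{p+1}=-\partial'\gamma^p$ for $p=r,\ldots,n-1$ in turn. By the preceding equation, the right hand side is $\bar\partial$-closed. Its coefficients with respect to $s,t$ define classes in $H^{n-p}(W,\Omega_V^{p+1}(\log\Delta)(\lfloor A\rfloor))$. This group vanishes by (2.3), because $B$ is Stein. We solve coefficient by coefficient, so the degree in $t$ grows by at most one at each step. $\qquad\Box$

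\subsection{The intersection number}

\noindent\textbf{(3.2.1)} For $I\subset T$, let $\cA_I(L)$ be the space of compactly supported $C^\infty$ forms of type $(0,\bullet)$ on $E_I\cap W$ with values in $\Omega_V^\bullet(\log\Delta)(L)|_{E_I}$. Here $E_\emptyset=V$. Take odd variables $\kappa_i$, $i\in T$, and form the Mayer--Vietoris complex
\[ \mathcal C(L)=\bigoplus_{I\subset T}\kappa_I\,\cA_I(L),\qquad \kappa_I=\kappa_{i_1}\cdots\kappa_{i_k}. \]
Multiplication by $\kappa_i$ is understood to include restriction to $E_i$. Put $\delta=\sum\kappa_i$.

By (\ref{cartan}) we have $D\iota_i+\iota_iD=\alpha_i$ on $\cA_I(-K)$ for $i\in I$. Consequently
\[ (D+\kappa_i)\Bigl(1+\frac{\kappa_i\iota_i}{\alpha_i}\Bigr)=\Bigl(1+\frac{\kappa_i\iota_i}{\alpha_i}\Bigr)D. \]
The even operators $\kappa_i\iota_i$ commute with each other and with every $\kappa_j$. So, with coefficients in $\C(s)$, the map
\[ \Phi=\prod_{i\in T}\Bigl(1+\frac{\kappa_i\iota_i}{\alpha_i}\Bigr):\cA_c(-K)\longrightarrow\mathcal C(-K) \]
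satisfies $(D+\delta)\Phi=\Phi D$.

On elements of total degree $2n$ in $\mathcal C(0)$ we define
\[ \mathrm{Tr}\Bigl(\sum\kappa_I\eta_I\Bigr)=\sum_I(2\pi\sqrt{-1})^{|I|}\int_{E_I}\iota_I\eta_I. \]
The integrands have only logarithmic poles, so they are integrable. For a compactly supported $C^\infty$ logarithmic form $\sigma$ on $E_I$, the formulas of Stokes and Cauchy give
\[ \int_{E_I}d\sigma=-2\pi\sqrt{-1}\,\sum_{j\notin I}\int_{E_{I\cup\{j\}}}\iota_j\sigma. \]
This says exactly that $\mathrm{Tr}\circ(d+\delta)=0$.

\pt{(3.2.2)} \emph{Proof of Theorem 3.0.} Since $\lfloor A\rfloor\leq K$, we may regard $\gamma$ as an element of $\cA(K)[s,t]$. For $\eta\in\cA(-K)[s,t]$ of degree $n$, put
\begin{equation}\label{Lambda}
\Lambda(\eta)=\mathrm{Tr}\bigl(\Phi(\cut\eta)\wedge\gamma\bigr)=\sum_{I\subset T}\frac{c_{|I|}}{\alpha_I}\int_{E_I}\iota_I\cut\eta\wedge\iota_I\gamma\ \in\ \C(s)((t^{-1})),
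\end{equation}
where $c_k=\pm(2\pi\sqrt{-1})^k$ depends only on $k$ and $n$. Because $D^\vee\gamma=0$, we have
\[ \Phi(\cut D\beta)\wedge\gamma=(d+\delta)\bigl(\Phi(\cut\beta)\wedge\gamma\bigr). \]
Thus $\Lambda\circ D=0$, and (2.5) with $L=K$ yields
\[ b_f(s)\Lambda(\omega)=\Lambda(\varphi f\omega). \]
The form $\cut(\varphi f\omega)$ takes values in $\cO_V(-K-\Delta)$. So for $\eta=\varphi f\omega$ only $I=\emptyset$ contributes to (\ref{Lambda}), and no denominator occurs. We conclude that
\begin{equation}\label{integral}
b_f(s)\Lambda(\omega)\in\C[s]((t^{-1})).
\end{equation}

It remains to find the coefficient of $t^0$ in $\Lambda(\omega)$. If $i\notin T_1$, then $\gamma$ takes values in $\cO_V(K-E_i)$ and restricts to zero on $E_i$. So only sets $I\subset T_1$ contribute, and for these $|I|\leq r$.

Take the coefficient of $t^j$ in $\cut\omega$ and that of $t^{j'}$ in $\gamma$. Their holomorphic degrees are at least $n+j$ and $r+j'$, by (2.6) and (3.1.2). The corresponding integrand on $E_I$ has holomorphic degree at least $n+r+j+j'-2|I|$, whereas $\dim E_I=n-|I|$. It therefore vanishes unless $j+j'\leq|I|-r$.

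Hence only the $\Gamma$-strata of codimension $r$ contribute to the coefficient of $t^0$. Near them $\cut\omega=\omega$, which pairs only with $\gamma^r$. By (3.1.1) the coefficient is $c_r\sum_Cv_C/\alpha_C$, and (\ref{integral}) proves the theorem. $\qquad\Box$

\subsection{Minimal models}

\noindent\textbf{(3.3.1)} We return to (1.4) and recall Koll\'ar's linking theorem \cite[Theorem 4.40]{Ko}, applied at the generic point of $S$.

Two strata $C_1,C_2$ of $Y$ with image $S$ are \emph{directly linked} if they are divisors on a stratum $C'$ with image $S$ of the following kind. The stratum $C'$ is crepant birational over $S$ to a fibration with general fibre $\mathbb P^1$, whose horizontal boundary consists of two sections, corresponding to $C_1$ and $C_2$. Strata are \emph{linked} if they are joined by a chain of direct links.

Let $C_0$ be minimal among the strata with image $S$. The theorem says that every stratum whose image contains $S$ contains a stratum linked to $C_0$. In particular, the strata occurring in $J_S$ are exactly those linked to $C_0$, and they are birational to each other.

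\pt{(3.3.2)} \emph{Proof of Theorem 1.5.} Let $S'$ be the union of the log canonical centres that do not contain $S$. Then $S\not\subset S'$. For $m$ even, large and divisible, ampleness provides a section of $\cO_{Y_c}(m(K_{Y_c}+\Delta_c))$ that vanishes on $S'$ but not identically on $S$.

Choose a projective log resolution $V\to Y$ that is an isomorphism wherever $(Y,\Delta_Y)$ has simple normal crossings. This locus contains the generic point of every stratum. Let $\Gamma$ be the pull-back of our section. As $(Y,\Delta_Y)$ is dlt, $\Gamma$ vanishes on all exceptional divisors of $V\to Y$. So the $\Gamma$-strata are the strict transforms of the strata of $Y$ whose image contains $S$. By (3.3.1), those of largest codimension are the ones occurring in $J_S$. They lie above the origin.

Let $C_1,C_2\subset C'$ be directly linked. Along the general $\mathbb P^1$, with the two sections at $z=0$ and $z=\infty$, the form $\Res_{C'}\Gamma$ is a multiple of $(dz/z)^{\otimes m}$. As $m$ is even, the birational map between $C_1$ and $C_2$ identifies $\Res_{C_1}\Gamma$ with $\Res_{C_2}\Gamma$. Thus all the numbers $v_C$ in Theorem 3.0 are equal, and we can divide by them. $\qquad\Box$

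\pt{(3.3.3)} \emph{Proof of Theorem 1.6.} The resolution is itself a dlt modification, so we take $Y=V$. Let $c_k$ now denote the Chern classes of $\Omega^1_V(\log\Delta)$. For a subvariety $P\subset g^{-1}\{0\}$ of dimension $d$, nefness gives
\[ 0\leq c_d\cdot P\leq c_1^d\cdot P \]
by \cite[Corollary 2.6]{DPS}, applied on a resolution of $P$. Since $c_1$ comes from $Y_c$, we get
\begin{equation}\label{contracted}
c_d\cdot P=0\qquad\mbox{if }\dim\rho(P)<d.
\end{equation}
For a stratum $C\subset g^{-1}\{0\}$ of dimension $d$, the logarithmic Gauss--Bonnet formula reads $\chi(C^\circ)=(-1)^dc_d\cdot C$. So $C$ can only contribute to $Z_f(s)$ if $S=\rho(C)$ also has dimension $d$. In that case $C$ occurs in $J_S$.

Let $C_1,C_2\subset C'$ be directly linked above such an $S$. The generic fibre of $C'\to S$ is a projective line over a finite extension of $\C(S)$, on which $C_1$ and $C_2$ are rational points. Hence $C_1-C_2$ is linearly equivalent on $C'$ to a divisor none of whose components dominates $S$. By (\ref{contracted}) we obtain $\chi(C_1^\circ)=\chi(C_2^\circ)$.

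Because $g^{-1}\{0\}$ is a union of strata, it follows that $Z_f(s)$ is a linear combination of functions $J_S(s)$ with $S$ above the origin. Now apply Theorem 1.5. $\qquad\Box$

\medskip\noindent\textsl{Remark.} The hypotheses hold as soon as the irreducible factors $f_j$ of $f$ have only the origin as a common zero and the forms $df_j/f_j$ generate $\Omega^1_V(\log\Delta)$. This happens for essential central hyperplane arrangements, on the wonderful model. It also happens for Newton nondegenerate polynomials divisible by $x_1\cdots x_n$, on a toric resolution. The hypotheses do not depend on the multiplicities of the factors.

\pt{(3.3.4)} \textsl{Example.} Let $f=z^2(xy-z^2)$. Blowing up the origin gives an embedded resolution. The exceptional plane $E$ has $(N,\nu)=(4,3)$, and it meets the two other components in a line and a conic that cross at two points. The class $K_V+\Delta$ is trivial on $E$, so $Y_c=U$. For $S=\{0\}$ we find
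\[ J_S(s)=\frac{2}{(4s+3)(2s+1)(s+1)},\qquad Z_f(s)=\frac1{4s+3}+J_S(s). \]
Thus $-3/4$ is a pole of $Z_f(s)$ and a root of $b_f(s)$, although no divisor on the log canonical model has this ratio. By \cite{Ve2}, such poles do not occur for curves.

\section{Critical points}

\noindent\textbf{(4.1)} Let $\Gamma=u\,\omega^{\otimes m}$ be as in (2.1). Let $C\subset g^{-1}\{0\}$ be a $\Gamma$-stratum, a component of $E_I$, such that $\nu_i+s_0N_i=0$ for all $i\in I$. The form
\[ s_0\,\frac{df}f-\frac1m\,\frac{du}u \]
has no residue along these $E_i$. On the open part of $C$ where $\Gamma\neq0$, it therefore restricts to a section $\vartheta$ of $\Omega_C^1(\log\Delta_C)$. We will show that a zero of $\vartheta$ forces $s_0$ to be a root. The next lemma supplies the nonvanishing that we need, with no nonresonance condition.

\pt{(4.2) Lemma.} \textsl{Let $C$ be nonsingular and projective of dimension $d$, with a simple normal crossings divisor $\Delta_C$. Let $\mathcal N$ be a line bundle with a flat logarithmic connection $\nabla$ that has finite monodromy and residues in $[0,1[$. Let $\vartheta$ be a rational multiple of $d\psi/\psi$ for a unit $\psi$ on $C\setminus\Delta_C$, and let $\sigma$ be a global section of $\Omega^d_C(\log\Delta_C)\otimes\mathcal N$. Suppose that $\vartheta(P)=0$ and $\sigma(P)\neq0$ at some point $P$. Then the class of $\sigma$ in}
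\[ \mathbb H^d\bigl(C,(\Omega_C^\bullet(\log\Delta_C)\otimes\mathcal N,\ \nabla+\vartheta)\bigr) \]
\textsl{is not zero.}

\pf Consider the complex $\mathcal K=\Omega_C^\bullet(\log\Delta_C)\otimes\mathcal N[z,\epsilon]$ with differential $z\nabla+\epsilon\vartheta$. Give $z$ and $\epsilon$ weight $1$, and give $p$-forms weight $-p$. Then $M=\mathbb H^d(\mathcal K)$ is a finitely generated graded $\C[z,\epsilon]$-module. All its weights are at least $-d$, and $\sigma$ has weight $-d$.

Putting $z=0$ and evaluating $d$-forms at $P$ is a map of complexes, because $\vartheta(P)=0$. It shows that $\epsilon^k\sigma\neq0$ in $M$ for all $k$. So $\sigma$ is nonzero in the quotient $M'$ of $M$ by its $\epsilon$-power torsion.

The bundle $\mathcal N[\epsilon]/(\epsilon^k)$ with connection $\nabla+\epsilon\vartheta$ is Deligne's extension of an admissible variation of mixed Hodge structure, in which $\epsilon$ has type $(-1,-1)$. Indeed, it is the twist by $(\mathcal N,\nabla)$ of a symmetric power of a Kummer variation. The complex $\mathcal K/\epsilon^k\mathcal K$ is the Rees complex of the Hodge filtration on its logarithmic de Rham complex. The Hodge spectral sequence degenerates at $E_1$ \cite[2.14, 3.11, 3.27]{MS}. Equivalently, $z$ acts injectively on $\mathbb H^d(\mathcal K/\epsilon^k\mathcal K)$, and hence on its submodule $M/\epsilon^kM$. For large $k$ we have
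\[ M'/\epsilon M'\cong\epsilon^kM/\epsilon^{k+1}M\subset M/\epsilon^{k+1}M, \]
so $z$ acts injectively on $M'/\epsilon M'$ too.

Now suppose that the class in the statement is zero. The complex $\mathcal K/(z-\epsilon)\mathcal K$ is the Rees complex of the filtration by degree of forms for $\nabla+\vartheta$. Hence
\[ z^j\sigma=(z-\epsilon)\beta\qquad\mbox{in }M' \]
for some $j\geq0$ and some homogeneous $\beta$. Take $j$ minimal. If $j=0$, then $\beta$ has weight $-d-1$, so $\beta=0$ and $\sigma=0$, which is false.

If $j>0$, then $z(\beta-z^{j-1}\sigma)=\epsilon\beta$. Therefore $\beta-z^{j-1}\sigma=\epsilon\beta'$ for some homogeneous $\beta'\in M'$. Substituting this and cancelling $\epsilon$ gives $\beta=z\beta'$. Then $z^{j-1}\sigma=(z-\epsilon)\beta'$, contrary to the choice of $j$. $\qquad\Box$

\pt{(4.3) Theorem.} \textsl{In the situation of (4.1), suppose that $\vartheta$ vanishes at a point $P\in C$ with $\Gamma(P)\neq0$. Then $b_f(s_0)=0$.}

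\pf The modifications of (2.2) change neither $V$ nor $\vartheta$ near $P$. After them $u=\infty$ on all of $C$, so $\vartheta$ is a global logarithmic form on $C$.

The connection $d+\frac1m\frac{du}u$ on $\cO_V(-\lceil A\rceil)$ has residue $\lceil a_j\rceil-a_j\in[0,1[$ along $E_j$, and this residue is zero for $j\in I$. So it induces a connection $\nabla$ on $\mathcal N=\cO_V(-\lceil A\rceil)|_C$, with monodromy in the $m$-th roots of unity. The form $\theta$ vanishes along $C$. Hence for $s=s_0$ the map $\iota_I$ carries $D$ to $\pm(\nabla+\vartheta)$. The section $\sigma=\iota_I\omega$ is nonzero at $P$, because $a_j=\nu_j$ for every $E_j$ through $P$.

By (4.2) and Serre duality, there is a closed $C^\infty$ form $\zeta$ in the dual complex on $C$ with $\int_C\sigma\wedge\zeta\neq0$. Define a current on $\cA_c(-\lceil A\rceil)$ by
\[ \lambda(\eta)=\int_C\iota_I\eta\wedge\zeta. \]
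The currents on $\cA_c(-\lceil A\rceil)$ form a Dolbeault resolution of $\Omega_V^\bullet(\log\Delta)(\lceil A\rceil-\Delta)$. By (2.3), this complex with coefficients in $\C[s,t]$ and differential $D^\vee$ has no cohomology in degree $n+1$.

The current $\lambda$ has degree $n$ and is closed for $s=s_0$. So $D^\vee\lambda=-(s-s_0)\frac{df}f\wedge\lambda$. It follows that $\frac{df}f\wedge\lambda$ is closed, hence equal to $D^\vee\lambda'$ for some $\lambda'$. Then $\gamma=\lambda+(s-s_0)\lambda'$ is closed.

The functional $\Lambda(\eta)=\gamma(\cut\eta)$ takes values in $\C[s]((t^{-1}))$ and vanishes on the image of $D$. Lemma 2.5 with $L=\lceil A\rceil$ gives $b_f(s)\Lambda(\omega)=\Lambda(\varphi f\omega)$. At $s=s_0$ this becomes
\[ b_f(s_0)\int_C\sigma\wedge\zeta=\lambda(\varphi f\omega)=0.\qquad\Box \]

\pt{(4.4)} \emph{Proof of Theorem 1.7.} By (1.4), some even multiple $m_0(K_V+\Delta)$ is generated by its global sections. For $k\geq1$, let $\Gamma$ be a general section of $km_0(K_V+\Delta)$, with zero divisor $G_k$ on $C$. Then $\Delta_C+G_k$ has simple normal crossings. The form $\vartheta$ is a section of $\Omega^1_C(\log(\Delta_C+G_k))$ with nonzero residue along $G_k$, so it has no zeros on $G_k$.

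Suppose that $b_f(s_0)\neq0$. By (4.3), $\vartheta$ has no other zeros either. So the top Chern class of this bundle vanishes:
\[ \int_C\frac{c(\Omega_C^1(\log\Delta_C))}{1-km_0(K_V+\Delta)}=0\qquad\mbox{for all }k\geq1. \]
The left hand side is a polynomial in $k$ with constant term $\pm\chi(C^\circ)$. Hence $\chi(C^\circ)=0$. $\qquad\Box$

\section{Other zeta functions}

\noindent\textbf{(5.1)} Write $\{C\}$ for the birational class of a variety $C$, and $\mathcal L$ for that of the affine line. The birational zeta function at the origin \cite{BBNV} is
\[ Z_f^{\mathrm{bir}}(s)=\sum_{\mu(C)=\{0\}}\{C\}\prod_{E_i\supset C}\frac{\mathcal L}{\mathcal L^{\nu_i+sN_i}-1}, \]
where $C$ runs over the strata of a dlt modification. It is introduced there for reduced $f$, and shown to count certain irreducible components of the contact loci. The birational monodromy conjecture asks whether the poles of birational zeta functions give monodromy eigenvalues.

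Let $r$ be the largest codimension occurring in the sum. Keep the classes $\{C\}$ as formal coefficients and expand at $\mathcal L=1$. The most singular term is $(\mathcal L-1)^{-r}$ times
\[ Z_f^{\mathrm{lead}}(s)=\sum_{\mu(C)=\{0\},\ \operatorname{codim}C=r}\frac{\{C\}}{\alpha_C}. \]

\pt{(5.2) Corollary.} \textsl{For every $f$, the product $b_f(s)Z_f^{\mathrm{lead}}(s)$ is a polynomial in $s$.}

\pf Each stratum in the sum is minimal, so it occurs in $J_S$ for $S=\rho(C)$. By (3.3.1), all strata occurring in that $J_S$ have the same codimension and the same birational class. So $Z_f^{\mathrm{lead}}$ is a sum of terms $\{C\}J_S(s)$, and Theorem 1.5 applies. $\qquad\Box$

\pt{(5.3)} Two problems remain untouched. First, we have no control over the lower order terms of $Z_f^{\mathrm{bir}}(s)$. For the same reason we cannot weaken the hypothesis of Theorem 1.6 to that of Theorem 1.7, since $Z_f(s)$ then need not be a combination of the $J_S(s)$, as (3.3.4) shows. Second, our method sees no divisor on which all logarithmic pluricanonical forms vanish. This excludes every pole less than $-1$, and in particular the smallest poles of surfaces found in \cite{SV}.

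\end{document}
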